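\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{A cascade of supersolids at the collapse line of dipolar bosons in optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exact ground state of tilted dipolar bosons in a square optical lattice is studied without truncating the interaction. We determine the collapse line for every tilt angle and prove that infinitely many supersolid phases accumulate on it. For tilts between $45^\circ$ and $75^\circ$ and at large filling, stripe order of every period $p\ge2$ coexists with off-diagonal long-range order in the thermodynamic limit.
\end{abstract}
\maketitle

Optical lattices have turned the Bose-Hubbard (BH) model into a laboratory system \cite{Jaksch}, in which phases long discussed in condensed matter physics can be searched for under controlled conditions. A prominent example is the supersolid \cite{Leggett}, where spontaneous crystalline order coexists with off-diagonal long-range order. Dipolar particles are natural candidates for it. Supersolid behavior has been observed in trapped gases of magnetic atoms \cite{exp}, and dipolar solids have been realized in a lattice \cite{Su}.

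For the square lattice, G\'oral, Santos, and Lewenstein \cite{GSL} predicted superfluid, supersolid, Mott, checkerboard, and collapse phases, controlled by the on-site interaction and by the tilt of the dipoles. They used the Gutzwiller ansatz on up to $9\times9$ sites, cut off the interaction at distance $\sqrt5$, and found no anisotropic phases. Later Monte Carlo and mean-field studies found checkerboard and stripe supersolids \cite{numerics}. The work closest to ours is that of Danshita and S\'a de Melo \cite{Danshita}, who treated the full interaction at large filling within the Gross-Pitaevskii (GP) and Bogoliubov approximations. They obtained a collapse region and supersolids with two and three sublattices. They remarked that phases with more sublattices may exist, but did not locate them.

Much less has been proved. Crystalline insulators can be constructed at weak tunneling \cite{FL,BKU}, and spontaneous density modulation has been established in continuum GP theory \cite{LewinNam}. Condensation is known for hard-core lattice bosons at half filling \cite{KLS}, also when a density modulation is imposed by an external potential \cite{ALSSY}. It has recently been proved for dilute hard spheres \cite{OpenAI}. We know of no published proof that the two orders appear together spontaneously in a BH model.

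In this Letter we treat the full many-body ground state, with the entire $1/r^3$ tail. We find the collapse line exactly, and prove that it is approached through an infinite sequence of stripe supersolids. Their period grows as the inverse square root of the distance to collapse.

We consider an $L\times L$ lattice with periodic boundary conditions, and
\begin{equation}
H=-J\sum_{<i,j>}(b_i^\dagger b_j+b_j^\dagger b_i)+E(n),\qquad
E(n)=\tfrac12\,n\cdot Un-\big(\mu+\tfrac12U(0)\big)\sum_i n_i .
\tag{1}
\end{equation}
Here $J>0$, $(Un)_i=\sum_jU(i-j)n_j$, and the occupations are not restricted. The dipoles lie in the $xz$ plane, at an angle $\alpha$ to the normal of the lattice. With $s=\sin^2\alpha$ and $r^2=x^2+y^2$,
\begin{equation}
U(0)=U_0,\qquad U(x,y)=V\,\frac{1-3s\,x^2/r^2}{r^3}\quad(r\ne0).
\tag{2}
\end{equation}
On the torus $U$ is summed over periodic images. We set $V=1$ and write $E_0=\inf{\rm spec}\,H$. By the Perron-Frobenius theorem, the ground space is spanned by translation-invariant states $\Psi(n)\ge0$ with different particle numbers. It suffices to treat one of them, and $\langle\cdots\rangle$ denotes its expectation. Our results are the following.

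(i) {\it Let}
\begin{equation}
U_c=2\zeta(3)\max(3\sin^2\alpha-1,0).
\tag{3}
\end{equation}
{\it For all $J$ and $\mu$, the energy per site is bounded below uniformly in $L$ if $U_0>U_c$. If $U_0<U_c$, then $E_0=-\infty$ for all large $L$.}

(ii) {\it Let $U_0>U_c$ and $0<\epsilon<1$. There are $\mu_0,c,C>0$ such that for $\mu\ge\mu_0$, $\epsilon\mu\le J\le\mu$, $L\ge3$, and all $i\ne j$,}
\begin{equation}
\langle b_i^\dagger b_j\rangle\ge c\mu,\qquad
\big|\langle b_i^\dagger b_j\rangle-\langle\sqrt{n_in_j}\rangle\big|\le C\mu^{3/4}.
\tag{4}
\end{equation}

(iii) {\it Let $45^\circ\le\alpha<90^\circ$. There is $p_0(\alpha)$, equal to $2$ for $\alpha\le75^\circ$, such that the following holds for every integer $p\ge p_0$. Suppose that}
\begin{equation}
U_0=U_c+2\cos^2\alpha\left(\frac{\pi^2}{3p^2}+\frac{\kappa}{\pi^2p^3}\right),\qquad 1<\kappa<4 .
\tag{5}
\end{equation}
{\it Let $\rho$ be the integer nearest to $\mu/W_p$, where $W_p=\sum_{x,m\in\mathbb Z}U(x,mp)>0$. For every $\eta>0$ there are $\epsilon_0>0$ and an integer $R$, and for every $0<\epsilon<\epsilon_0$ there is $\mu_0$, with this property. If $\mu\ge\mu_0$, $\epsilon\mu\le J\le\epsilon_0\mu$, and $L\ge10R$ is a multiple of $R$, then (4) holds and, for all $i\neq j$,}
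\begin{equation}
\Big|\langle n_in_j\rangle-\frac{\rho^2}{p}\Delta_{ij}\Big|\le\eta\rho^2,\qquad
\Big|\langle b_i^\dagger b_j\rangle-\frac{\rho}{p}\Delta_{ij}\Big|\le\eta\rho .
\tag{6}
\end{equation}
{\it Here $\Delta_{ij}=1$ if $y_i\equiv y_j$ modulo $p$, and $\Delta_{ij}=0$ otherwise.}

For $\eta\ll1/p$, Eq.~(6) says that the particles gather on every $p$th row, with about $\rho$ particles per site. The structure factor has Bragg peaks of weight close to $(\rho/p)^2$ at the multiples of $(0,2\pi/p)$, which distinguishes the phases with different $p$. By (4) all sites are mutually coherent at any distance, including those on different stripes. This is a supersolid in the sense of Ref.~\cite{GSL}. The constants in the proofs are locally uniform in $\alpha$ and $\kappa$, so each phase fills an open set of parameters.

Let us first locate the collapse. Let $\hat U(k,q)$ be the Fourier transform of $U$ on $\mathbb Z^2$. For $r\neq0$ we have $U=\frac4{\sqrt\pi}\int_0^\infty t^2(1-2st^2x^2)e^{-t^2r^2}dt$. The sum over $y$ produces the function
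\[
\Theta(t)=t\sum_ye^{-t^2y^2}\cos qy=\sqrt\pi\sum_le^{-(q+2\pi l)^2/4t^2},
\]
which is positive and increasing. Integrating by parts in $t$, with an atom $\Theta(0^+)$ at the origin included in $d\Theta$, we obtain
\begin{equation}
\hat U(k,q)-\hat U(0,q)=\frac2{\sqrt\pi}\sum_{x\ne0}\frac{1-\cos kx}{x^2}
\int(2s-1+2st^2x^2)\,e^{-t^2x^2}\,d\Theta(t).
\tag{7}
\end{equation}
For $s\ge1/2$ every term is nonnegative. Since $\Theta(3)-\Theta(1)>1$ for all $q$, the terms $x=\pm1$ give
\begin{equation}
\hat U(k,q)\ge\hat U(0,q)+c\,(1-\cos k)\qquad(\alpha\ge45^\circ).
\tag{8}
\end{equation}
Thus a modulation along $x$ always costs energy.

The interaction between uniform rows is $W(y)=\sum_xU(x,y)$. Put $\delta=U_0-U_c$ and $a=2\cos^2\alpha$. For $s\ge1/3$ we have $W(0)=\delta$. For $y\ge1$, Poisson summation gives, in terms of modified Bessel functions,
\begin{equation}
W(y)=\frac a{y^2}+w(y),\qquad
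w(y)=4\sum_{m\ge1}\Big[s(2\pi m)^2K_0(2\pi my)+(1-s)\frac{2\pi m}{y}K_1(2\pi my)\Big].
\tag{9}
\end{equation}
The function $w$ is positive and decreasing. For $s\ge1/2$, Eq.~(8) yields $n\cdot Un\ge\sum_{x,y,y'}W(y-y')n_{xy}n_{xy'}$, and hence
\begin{equation}
n\cdot Un\ge\delta\sum_in_i^2\qquad\text{for all }n\ge0 .
\tag{10}
\end{equation}
For $s\le1/3$ this is immediate, because all off-site couplings are nonnegative. It extends to $1/3\le s\le1/2$, where both sides are affine in $s$. The tunneling energy is at least $-4J\sum n_i$, so (10) proves stability for $\delta>0$.

Now let $\delta<0$. For $s>1/3$, a single row with $M$ particles per site has energy $\frac12L[\delta+O(L^{-2})]M^2+O(M)$, which is unbounded below. For $s\le1/3$ a single site suffices. This proves (i).

Next we show that in the window (5) the interaction selects stripes. We use a linear programming bound with a band-limited minorant, in the spirit of Ref.~\cite{LP}. Let $p_0\ge2$ be the smallest integer for which
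\begin{equation}
y^4w(y)\le a/4\pi^2\qquad\text{for all }y\ge p_0 .
\tag{11}
\end{equation}
It exists because $w$ decays exponentially. The standard bounds $K_0(z)\le K_1(z)\le\sqrt{\pi/2z}\,e^{-z}(1+3/8z)$ give $y^4w(y)<0.0033$ for $y\ge2$. Hence $p_0=2$ for $\alpha\le75^\circ$.

Put $\delta'=\kappa a/\pi^2p^3$ and define $g=g_0+g_1$ as follows. The first part is
\[
g_0(y)=\frac a{y^2}\Big[1-\frac{\sin^2(\pi y/p)}{(\pi y/p)^2}\Big],\qquad
\hat g_0(q)=\frac{2\pi^2a}{3p}\Big(1-\frac{p|q|}{2\pi}\Big)_+^3\quad(|q|\le\pi),
\]
with $g_0(0)=a\pi^2/3p^2$. The second part is even and interpolates linearly between the values $g_1(0)=\delta'$ and $g_1(mp)=w(mp)$, $m\ge1$. Its transform is
\[
\hat g_1(q)=\frac{|A(q)|^2}p\Big[\delta'+2\sum_{m\ge1}w(mp)\cos mpq\Big],\qquad A(q)=\sum_{y=0}^{p-1}e^{iqy}.
\]
The bracket is strictly positive by (11) and $\kappa>1$. Both transforms vanish at $q=2\pi l/p$ for $l\not\equiv0$ modulo $p$.

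The remainder $\nu=W-g$ vanishes on $p\mathbb Z$. For other $y>0$ it equals $\nu_0+w-g_1$, with $\nu_0=ap^2\sin^2(\pi y/p)/\pi^2y^4$. If $0<y<p$, then $\nu_0\ge4a(p-y)/\pi^2p^4$ and $g_1\le\delta'(p-y)/p+w(y)$. Thus $\nu(y)>0$, since $\kappa<4$. If $mp<y<(m+1)p$ with $m\ge1$, then $\nu_0\ge4a/\pi^2y^4\ge w(mp)\ge g_1$, so $\nu(y)\ge0$. We have therefore split the interaction as
\begin{equation}
U(x,y)=G(x,y)+\delta_{x,0}\,\nu(y),\qquad \nu\ge0,\qquad \hat G(k,q)\ge c\,(1-\cos k)+c\,|A(q)|^2 ,
\tag{12}
\end{equation}
where the last inequality uses (8).

Let $\bar n^\sigma$, $\sigma=0,\dots,p-1$, be the pattern equal to $\rho$ on the rows $y\equiv\sigma$ modulo $p$, and to zero elsewhere. The zeros of $\hat g$ imply that $G\bar n^\sigma$ is the constant $\rho W_p$. Define $E_*(n)=\frac12n\cdot Un-\rho W_p\sum n_i$, which differs from $E(n)$ by a bounded shift of the chemical potential. Then
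\[
E_*(n)-E_*(\bar n^0)=\tfrac12(n-\bar n^0)\cdot G(n-\bar n^0)+\tfrac12\sum_{x,y,y'}\nu(y-y')n_{xy}n_{xy'} .
\]

Divide the lattice into vertical cells $Y$ of $p$ sites. Let $n_Y\in\mathbb R^p$ be the occupations of a cell, and $d_Y$ the distance from $n_Y$ to the nearest pattern. Put $u_Y=\sum_{j\in Y}n_j-\rho$, so that $u_Y^2\le pd_Y^2$. We claim that
\begin{equation}
E_*(n)-E_*(\bar n^0)\ge c\,{\cal E}(n),\qquad
{\cal E}(n)=\sum_Yd_Y^2+\sum_{<Y,Y'>}|n_Y-n_{Y'}|^2 .
\tag{13}
\end{equation}
Indeed, the term $1-\cos k$ in (12) controls the horizontal differences. The term $|A|^2$ controls the squared deviation from $\rho$ of every sum over $p$ vertically consecutive sites. It therefore controls $u_Y^2$ and the differences $n_{x,y+p}-n_{x,y}$. Finally, let $r_Y$ be the sum of all entries of $n_Y$ except the largest. The $\nu$ term is at least $c\sum r_Y^2$, and $d_Y^2\le2u_Y^2+3r_Y^2$.

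We now turn to the quantum problem. From here on $\delta>0$, $J\le\mu$, and $\rho$ is a large number with $\mu/\rho$ bounded above and below. For (ii) one may take $\rho=\mu$. The constants $c,C$ never depend on $L$ or $\rho$, and $e_k$ denotes one particle at site $k$. For a hop $n'=n-e_k+e_l$ we have $H_{nn'}=-J\sqrt{n_kn_l'}$, so any state $\Phi$ obeys
\begin{equation}
2|H_{nn'}\Phi(n)\Phi(n')|\le J\big(n_k|\Phi(n)|^2+n'_l|\Phi(n')|^2\big).
\tag{14}
\end{equation}
For a real function $F(n)$ the eigenvalue equation gives
\begin{equation}
\langle F\Psi|H-E_0|F\Psi\rangle=\tfrac12\sum_{n\ne n'}|H_{nn'}|\Psi(n)\Psi(n')[F(n)-F(n')]^2 .
\tag{15}
\end{equation}

We need to know that large occupations are costly. Consider $H'=H-\frac\delta4\sum v_kn_k^2$ with $0\le v_k\le1$. Its pair kernel $U'$ obeys (10) with $\delta/2$. In a ground state of $H'$ we have $\langle b_k^\dagger[H',b_k]\rangle\ge0$, and therefore
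\[
\langle n_k(U'n)_k\rangle\le C\rho\,\Big\langle n_k+\sum_{l\sim k}n_l\Big\rangle ,
\]
where $l\sim k$ denotes nearest neighbors. Fix a site $j$ and sum over $k$ with the weights $\omega_k=(1+|k-j|/\ell)^{-3}$. On the left we use $\frac12(\omega_k+\omega_l)=\sqrt{\omega_k\omega_l}+\frac12(\sqrt{\omega_k}-\sqrt{\omega_l})^2$. The first term contributes at least $\frac\delta2\sum\omega_k\langle n_k^2\rangle$. The second is at most $(C/\ell)\sum\omega_k\langle n_k^2\rangle$ in magnitude, because
\[
\sum_l|U(k-l)|(\sqrt{\omega_k}-\sqrt{\omega_l})^2\le C\omega_k/\ell .
\]
To check this, note that for $\omega_l\le8\omega_k$ the square is at most $C\omega_k\min(1,|k-l|^2/\ell^2)$. The other sites are at least $(\ell+|k-j|)/2$ away from $k$, and their total weight is at most $C\ell^2$.

Fixing $\ell$ large, we conclude that $\langle n_j^2\rangle\le C\rho^2$ in the ground state of $H'$. Using that state as a trial state for $H$ gives $H'\ge E_0-C\rho^2\sum v_k$. After rescaling $v$, this reads
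\begin{equation}
\sum_kv_kn_k^2\le C\,(\max_k v_k)(H-E_0)+C\rho^2\sum_kv_k\qquad\text{for all }v\ge0 .
\tag{16}
\end{equation}
We apply (16), with $v=e_k$, to the state $n_k\Psi$. By (14) and (15) with $F=n_k$, this gives $\langle n_k^4\rangle\le C\rho^2\langle n_k^2\rangle+C\rho^2$. Hence
\begin{equation}
\langle n_k^4\rangle\le C\rho^4 .
\tag{17}
\end{equation}
The same proofs apply to $H+\rho n_i$, with its own ground state and ground-state energy.

Let us now prove (ii), allowing the constants to depend on $\epsilon$. We first show that a nearly empty site is costly as well. In this paragraph $\langle\cdots\rangle$ refers to a nonnegative ground state of $H+\rho n_i$. Let $\phi_k=(Un)_k-\mu+\rho\delta_{ki}$ be the interaction energy of an added particle. For neighbors $k$ and $l$, stationarity of $\langle b_k^\dagger b_l\rangle$ means that
\[
J\sum_{j\sim k}\langle b_j^\dagger b_l\rangle=J\sum_{j\sim l}\langle b_k^\dagger b_j\rangle+\langle b_k^\dagger(\phi_k-\phi_l)b_l\rangle .
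\]
By positivity the left side is at least $J\langle n_l\rangle$. By the Schwarz inequality and (17), the right side is at most $C\rho^{3/2}\langle n_k\rangle^{1/2}$. Thus
\begin{equation}
\langle n_k\rangle/\rho\ge c\,(\langle n_l\rangle/\rho)^2 .
\tag{18}
\end{equation}
Shifting the wavefunction by $n_k\to n_k+1$ does not raise the tunneling energy, so $\langle\phi_k\rangle\ge0$. For a neighbor $k$ of $i$ this says $\sum_lU(k-l)\langle n_l\rangle\ge\mu$. Since $U$ is summable and $\langle n_l\rangle\le C\rho$, some site within a bounded distance of $i$ has $\langle n_l\rangle\ge c\rho$. Iterating (18) gives $\langle n_i\rangle\ge c_1\rho$ with $c_1>0$. The ground-state energy of $H+\rho n_i$ is then at least $E_0+c_1\rho^2$, that is,
\begin{equation}
H-E_0\ge\rho\,(c_1\rho-n_i)\qquad\text{for every site }i.
\tag{19}
\end{equation}

We shall meet the following auxiliary Hamiltonian $H^{(k)}$. It has the form (1), but $n_k$ may also take the value $-1$, and the matrix element $\sqrt{n_k+1}$ of $b_k^\dagger$ is replaced by $(n_k+2)/\sqrt{n_k+3}$. We claim that
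\begin{equation}
H^{(k)}\ge E_0-C .
\tag{20}
\end{equation}
It suffices to test this on states $\Phi\ge0$. Put $N_k=1+\rho^{-2}\sum_l(1+|l-k|)^{-3}n_l^2$. By (16), $N_k\le C+C\rho^{-2}(H-E_0)$. Choose functions $\chi_1,\chi_2$ of $n_k$ with $\chi_1^2+\chi_2^2=1$ and slopes at most $C/\rho$. We take $\chi_1=1$ for $n_k\le c_1\rho/4$ and $\chi_1=0$ for $n_k\ge c_1\rho/3$. As in (14) and (15), replacing $\Phi$ by the pair $\chi_1\Phi$, $\chi_2\Phi$ changes the energy by at most $C\langle\Phi|N_k|\Phi\rangle$.

On $\chi_2\Phi$ the modified matrix element differs from the usual one by $O(\rho^{-3/2})$. There $H^{(k)}\ge H-CN_k$. On $\chi_1\Phi$ we relabel $n_k+1$ as $n_k$. The matrix element becomes $(n_k+1)/\sqrt{n_k+2}\le\sqrt{n_k+1}$, and the diagonal energy changes by at most $C\rho N_k$. The energy of this part is thus at least that of $H-C\rho N_k$, while $H-E_0\ge c_1\rho^2/2$ on it by (19). For large $\rho$ the two parts together give (20).

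The central step is to add one particle along a random worldline and to bound the second moment of the resulting density. Averaging over paths which rarely meet was used for group synchronization and disordered spins \cite{sync}, and for hard spheres in Ref.~\cite{OpenAI}. We borrow this idea. In our version the path is directed in imaginary time, and the second moment reduces to operator norms, which (20) controls.

We use Theorem 1.1(a) of Ref.~\cite{BPP}, with exponent $3/4$. It provides a process $X_r$ on $\mathbb Z$ with steps $\pm1$ such that ${\rm Prob}(X_{r+m}=z\,|\,X_0,\dots,X_r)\le Cm^{-3/4}$ for all $r$, $z$, $m\ge1$, and all histories.

Build a path $\Gamma_0=i,\Gamma_1,\dots,\Gamma_{3L}$ on the torus in $L$ rounds of three steps. The first two steps of a round move along $x$ and along $y$, by the increments of two independent copies of $X$. The third moves along a fixed shortest path from $i$ to the origin, or waits once that path is used up. The law of the endpoint $\Gamma_{3L}$ does not depend on $i$. Each copy of $X$ moves by at most $L$, so wrapping around the torus costs only a constant factor, and
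\begin{equation}
{\rm Prob}(\Gamma_{r+m}=z\,|\,\Gamma_0,\dots,\Gamma_r)\le C(1+m)^{-3/2}.
\tag{21}
\end{equation}
We assign to each step a time interval of length $\tau=\rho^{-1/2}$, and place each jump at a uniformly random time in its interval. This defines a worldline $\gamma(t)$ for $0\le t\le T=3L\tau$.

For a trajectory $m(t)$ of occupations, made of nearest-neighbor hops, define
\[
\Omega[m]=e^{-\int_0^T[E(m(t))-E_0]dt}\prod_{{\rm hops}\ k\to l}J\sqrt{m_k(t^-)\,m_l(t^+)} .
\]
We set $\Omega=0$ if an occupation is negative. Let $\int dm$ denote the sum over initial configurations and hop sequences, together with the integral over the hop times. The Dyson series expresses $e^{-T(H-E_0)}$ as an integral of $\Omega$. In particular, $\Psi(n(0))\Omega[n]\Psi(n(T))$ is a probability density.

Draw $n(t)$ from this density, draw $\gamma$ independently, and put $m=n+e_\gamma$. Write $\Psi_j(m)=\Psi(m-e_j)$ and $\Xi=(\mathbb E\,\Psi_{\Gamma_{3L}}^2)^{1/2}$, where $\mathbb E$ averages over $\Gamma$. The vector $\Xi$ is normalized and independent of $i$. We compare the probability density $P$ of $m$ with a reference weight $Z$:
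\begin{equation}
\begin{aligned}
P[m]&=\Psi_i(m(0))\;\mathbb E\sum_\gamma\tau^{-|\Gamma|}\,\Omega[m-e_\gamma]\,\Psi_{\Gamma_{3L}}(m(T)),\\
Z[m]&=\Psi_i(m(0))\,\Omega[m]\,\Xi(m(T)).
\end{aligned}
\tag{22}
\end{equation}
Here $|\Gamma|$ is the number of jumps of $\Gamma$. The sum runs over all ways of marking hops of $m$ which realize these jumps in their time intervals. Since $Z>0$ wherever $P>0$, the Schwarz inequality gives
\begin{equation}
\langle\Psi_i|e^{-T(H-E_0)}|\Xi\rangle=\int Z\,dm\ \ge\ \Big(\int\frac{P^2}{Z}\,dm\Big)^{-1}.
\tag{23}
\end{equation}

In $P^2/Z$ there are two marked worldlines $\gamma,\gamma'$, with independent $\Gamma,\Gamma'$, and the weight $\Omega[m-e_\gamma]\,\Omega[m-e_{\gamma'}]/\Omega[m]$. We fix the marked hops and pass to the variable $n=m-e_\gamma-e_{\gamma'}$. It ranges over $n\ge0$, except that $n_k=-1$ is allowed while $\gamma=\gamma'=k$. Since $E$ is quadratic,
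\[
E(m-e_\gamma)+E(m-e_{\gamma'})-E(m)=E(n)-U(\gamma-\gamma').
\]

An unmarked hop carries one square root for each of its two sites. At a site visited by at most one worldline, the three square roots combine into the usual one for $n$. At a site visited by both, they combine into $(n_k+2)/\sqrt{n_k+3}$, where $n_k$ is the lower of the two occupations. Summing over the unmarked hops between two marked times therefore gives the semigroup generated by $H-E_0-U(\gamma-\gamma')$. While $\gamma=\gamma'=k$, $H$ is replaced by $H^{(k)}$. By (20), the product of the norms of these semigroups is at most $\exp[C\int(1+|\gamma-\gamma'|)^{-3}dt]$.

A hop marked by only one worldline leaves $n$ unchanged. It occurs once in the numerator and once in the denominator, with no more particles in the numerator. It thus acts as a multiplication operator of norm at most $1$, which includes any change in the allowed range of $n$. Its time is integrated with the probability measure $dt/\tau$.

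A hop marked by both worldlines occurs only in the denominator. It shifts $n$ and has norm at most $1/J$, and its time is integrated with $dt/\tau^2$. Each common jump of $\Gamma$ and $\Gamma'$ thus contributes at most an extra factor $1+1/J\tau\le1+C\rho^{-1/2}$.

The initial vector has norm $1$. The final vector is $\Upsilon=\Psi_{\Gamma_{3L}}\Psi_{\Gamma'_{3L}}/\Xi$, and by independence $\mathbb E\|\Upsilon\|^2=\sum_m\Xi(m)^2=1$. Collecting these bounds, we find
\begin{equation}
\int\frac{P^2}Z\,dm\le\mathbb E\big[e^{C\rho^{-1/2}I}\|\Upsilon\|\big]\le\big(\mathbb E\,e^{2C\rho^{-1/2}I}\big)^{1/2},\qquad
I=\sum_{r=0}^{3L}(1+|\Gamma_r-\Gamma'_r|)^{-3}.
\tag{24}
\end{equation}
Condition on $\Gamma'$ and on $\Gamma_0,\dots,\Gamma_r$. By (21), the terms of $I$ from $r$ onwards then have total expectation at most a constant $C_0$, independent of $L$. Ordering the indices in $I^h$ gives $\mathbb EI^h\le h!\,C_0^h$ for every integer $h\ge1$. The right side of (24) is therefore at most $1+C\rho^{-1/2}$.

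By (23), every $\Psi_i$ has overlap at least $1-C\rho^{-1/2}$ with the same vector $e^{-T(H-E_0)}\Xi$, whose norm is at most $1$. Hence
\begin{equation}
\|\Psi_i-\Psi_j\|\le C\rho^{-1/4}\qquad\text{for all }i,j .
\tag{25}
\end{equation}
For $i\ne j$ we have $\langle b_i^\dagger b_j\rangle=\sum_m\sqrt{m_im_j}\,\Psi_i(m)\Psi_j(m)$. Replacing $\Psi_j$ by $\Psi_i$ and using (17) gives the second bound in (4). Equations (14), (15), and (19), with $F=\chi_1$, show that $n_i\le c_1\rho/4$ has probability at most $C/\rho^2$. Thus $\langle\sqrt{n_in_j}\rangle\ge c\rho$, and (ii) is proved.

It remains to prove the crystalline order in (iii). We combine a Peierls argument with exponential localization, as in Ref.~\cite{FL}. Reflection positivity is not available here, and we replace it by a variational inequality. We fix successively a large number $\theta$, a large multiple $R$ of $12p$ with $R\ge\theta^2\ln R$, a small $\epsilon_0$, and finally $\rho\gg R^2$. The constants $c,C$ may now depend on $p$, $\alpha$, and $\kappa$, but not on $\theta$, $R$, or $\epsilon$. Distances are taken in the maximum norm.

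Tile the torus by $R\times R$ blocks $B$, made of cells. Let $B^+$ be the union of $B$ with the eight blocks touching it, and put
\[
D_B(n)=\rho^{-1}\min_\sigma\|n-\bar n^\sigma\|_{\ell^2(B^+)} .
\]
If $D_B\le2\theta$ and $R$ is large, the minimizing $\sigma$ is unique, and it is the same for touching blocks of this kind. We call $B$ good if $D_B\le\theta$, and bad otherwise. Let ${\cal E}_B$ be the part of $\cal E$ inside $B^+$. Then
\begin{equation}
{\cal E}_B(n)\ge c\,\theta\rho^2\qquad\text{for every bad }B.
\tag{26}
\end{equation}
To see this, label each cell of $B^+$ by its nearest pattern. Neighboring cells with different labels satisfy $\sqrt2\rho\le d_Y+d_{Y'}+|n_Y-n_{Y'}|$, so there are at most $C{\cal E}_B/\rho^2$ such pairs. By the isoperimetric inequality in a rectangle, at most $C({\cal E}_B/\rho^2)^2$ cells lack the most frequent label. Thus $D_B^2\le C{\cal E}_B/\rho^2+C({\cal E}_B/\rho^2)^2$, which gives (26).

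Fix a connected family $\cal A$ of blocks, where touching at a corner counts as a connection. Given $n$, enlarge $\cal A$ by repeatedly adding any bad block within two blocks of the current family. If the result has at least $L/10R$ members, add a full row and a full column of blocks through a fixed member of $\cal A$, and resume the growth. Call the final family $\cal K$, and let $\beta$ be its number of bad blocks. Then $|{\cal K}|\le21(|{\cal A}|+\beta)$.

The procedure inspects $n$ only on a set $S$ of at most $49R^2|{\cal K}|$ sites, and gives the same result for all configurations which agree on $S$. It therefore partitions the configurations into classes. In each class the occupations on $S$ are fixed and the others are free.

The set $K=\bigcup_{B\in\cal K}B^+$, viewed as a union of closed squares, is connected. Either it has diameter less than $L/3$, or it contains a cross along which the torus can be cut open. In both cases we may use the planar fact that each component of the complement of a connected compact set has a connected boundary. Let $O_k$ be the components of the complement of $K$. The blocks of $O_k$ which touch $K$ are good and form a connected family, so they share one label $\sigma_k$.

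For a multiple $t$ of $p$ in $[R/3,R/2]$, to be chosen below, let $K^t$ be the set of sites within distance $t$ of $K$. Put $O_k^t=O_k\setminus K^t$. We repair the configuration as follows. Let $T_k$ be the translation by $(0,-\sigma_k)$, and define
\[
\xi_k=(n-\bar n^{\sigma_k})1_{O_k^t},\qquad \tilde n=n-\sum_k\xi_k,\qquad n'=\bar n^0+\sum_kT_k\xi_k .
\]
The sets $O_k^t$ are at least $2R/3$ apart. Hence $n'$ consists of the translated pieces of $n$, with the pattern $\bar n^0$ filled in between. We claim that
\begin{equation}
E(n)-E(n')\ge c\,\theta\rho^2\beta-C\rho^2|{\cal K}|-\sum_iv_in_i^2,\qquad 0\le v_i\le C,\quad\sum_iv_i\le C|{\cal K}|,
\tag{27}
\end{equation}
where $t$ and $v$ depend only on the class. We call an error admissible if it is bounded by the last two terms of (27).

The repair changes the particle number by at most $\sum_{i\in K^t}(n_i+\rho)$. For $\rho\ge R^2$ this is admissible, so we may replace $E$ by $E_*$. Expanding the quadratic form and using translation invariance gives the exact identity
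\begin{equation}
E_*(n)-E_*(n')=E_*(\tilde n)-E_*(\bar n^0)+\sum_k\xi_k\cdot Uf_k
+\tfrac12\sum_{k\ne l}\big(\xi_k\cdot U\xi_l-T_k\xi_k\cdot UT_l\xi_l\big),
\tag{28}
\end{equation}
where $f_k=\tilde n-\bar n^{\sigma_k}$ vanishes on $O_k^t$. By (13), the first difference is at least $c\,{\cal E}(\tilde n)$. Since $\tilde n=n$ on $K$, Eq.~(26) gives ${\cal E}(\tilde n)\ge c\,\theta\rho^2\beta$.

Call a pair of sites separated if its distance is at least $R/4$ and every lattice path joining it meets $K^t$. For a given displacement $z$ there are at most $C|{\cal K}|R|z|$ separated pairs. Since $R\sum_{|z|\ge R/4}|z|^{-3}\le C$, the sum of $|i-j|^{-4}(n_i^2+n_j^2+\rho^2)$ over separated pairs is admissible. The gradient of $U$ decays as $r^{-4}$, so this bounds the last term of (28).

In the middle term of (28), consider first a site $i\in O_k^t$ and a cell $Y$ outside $O_k^t$, at distance at least $R/4$. We replace $U(i-j)$, $j\in Y$, by its value at one site $j_Y$ of the cell. The error is again a sum over separated pairs. What remains involves only $\sum_{j\in Y}f_k(j)=u_Y(\tilde n)$, which vanishes unless $Y\subset K^t$. For any $\lambda>0$, the Schwarz inequality bounds it by
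\[
\lambda\sum_Yu_Y(\tilde n)^2+\frac{C}{\lambda R}\sum_{Y\subset K^t}\ \sum_{|i-j_Y|\ge R/4}\frac{n_i^2+\rho^2}{|i-j_Y|^3}.
\]
For a small constant $\lambda$ the first part uses up at most half of $c\,{\cal E}(\tilde n)$. The second part is admissible, because $|K^t|\le16R^2|{\cal K}|$.

For the remaining pairs $(i,j)$, both sites lie in the good blocks of $O_k$ touching $K$, on opposite sides of the cut at distance $t$. On these blocks the deviation $h=n-\bar n^{\sigma_k}$ is fixed by the class, and $\sum h_i^2\le C\theta^2\rho^2|{\cal K}|$. A given pair is split by at most a fraction $C|i-j|/R$ of the allowed values of $t$. We may therefore choose $t$ so that these pairs contribute at most
\[
\frac CR\sum_{0<|i-j|\le R}\frac{|h_ih_j|}{|i-j|^2}\le\frac{C\ln R}R\,\theta^2\rho^2|{\cal K}|\le C\rho^2|{\cal K}| .
\]
This proves (27).

Let $\Phi$ be a normalized state supported in one class, and define $\Phi'(n')=\Phi(n)$. The map $n\mapsto n'$ is injective on the class. It moves each group of free sites rigidly, and hops which touch a site of fixed occupation have zero expectation. Hence $\Phi$ and $\Phi'$ have equal tunneling energies. Since the energy of $\Phi'$ is at least $E_0$, Eqs.~(27) and (16) give
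\[
\langle\Phi|H-E_0|\Phi\rangle\ge\rho^2(c\,\theta\beta-C|{\cal K}|).
\]

A hop between two different classes must touch the inspected sets of both. By (14), dropping all such hops costs at most $CJ\sum n_i$, summed over $S$ and its neighbors. By (16), on each class this is at most $C\epsilon_0(H-E_0)+C\epsilon_0R^2\rho^2|{\cal K}|$. We choose $\epsilon_0R^2$ small and recall that $|{\cal K}|\le21(|{\cal A}|+\beta)$. For large $\theta$ we arrive at the operator inequality
\begin{equation}
H-E_0\ge\rho^2\big(c\,\theta\,\beta_{\cal A}(n)-C|{\cal A}|\big),
\tag{29}
\end{equation}
where $\beta_{\cal A}$ is the number of bad blocks in $\cal A$.

This energy bound yields a bound on probabilities. Put
\[
f(n)=\sum_{B\in\cal A}\min\{1,(D_B/\theta-1)_+\}\le\beta_{\cal A}(n).
\]
A hop changes $f$ by at most $C/\rho$, and only if it touches $\bigcup_{B\in\cal A}B^+$. Take $F=e^{\lambda f}$ with $0\le\lambda\le\sqrt\rho$. Equations (14)--(16) show that the normalized state proportional to $F\Psi$ has energy at most $E_0+CR^2\rho|{\cal A}|\le E_0+\rho^2|{\cal A}|$. By (29), the mean of $f$ in this state is at most $C|{\cal A}|/\theta\le|{\cal A}|/2$. In other words, $\frac d{d\lambda}\ln\langle e^{2\lambda f}\rangle\le|{\cal A}|$. Integrating up to $\lambda=\sqrt\rho$ and using Markov's inequality, we obtain
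\begin{equation}
{\rm Prob}\big(D_B\ge2\theta\text{ for all }B\in{\cal A}\big)\le e^{-\sqrt\rho\,|{\cal A}|}.
\tag{30}
\end{equation}

The usual Peierls count now applies. Two blocks $B,B'$ have $D<2\theta$ and equal labels, unless some connected family of blocks with $D\ge2\theta$ contains or surrounds one of them, or has at least $L/10R$ members. There are at most $C^m$ such families of size $m$. By (30), the exceptional event has probability at most $Ce^{-\sqrt\rho}$, uniformly in $B$, $B'$, and $L$.

For any displacement $z$, choose $B'$ with $B+z\subset B'^+$. By translation invariance we may average $n_in_{i+z}$ and $\sqrt{n_in_{i+z}}$ over $i\in B$. Outside the exceptional event these averages equal
\[
\frac{\rho^2}p\Delta_{0z}+O\big(\rho^2\theta/R\big)\qquad\text{and}\qquad\frac\rho p\Delta_{0z}+O\big(\rho\sqrt{\theta/R}\big),
\]
respectively. The exceptional event contributes negligibly, by (17). Taking $R$ large in terms of $\eta$ and using (4) gives (6). This completes the proof of (iii).

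Finally, let us state the limits of these results. The collapse line (3) holds at any tunneling, whereas (ii) and (iii) concern large filling and $J\gg V$. The threshold $\mu_0$ is not explicit and depends on $p$, so at given $J$ and $\mu$ we establish only finitely many members of the sequence. Between the windows (5) we prove condensation but do not identify the density pattern. Within them, weak modulations below the accuracy $\eta$ are not excluded. We have not estimated the superfluid stiffness.

In this Letter we have shown that tilted dipolar bosons on the square lattice collapse exactly below $U_c=2\zeta(3)V\max(3\sin^2\alpha-1,0)$, and that at large filling they condense above this line. For $45^\circ\le\alpha<90^\circ$, tuning the on-site interaction towards $U_c$ gives access to infinitely many supersolids, with periods $p\simeq\pi\cos\alpha\,[2V/3(U_0-U_c)]^{1/2}$. These periods are selected by the tail of the dipolar interaction, which a truncated model omits.

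\end{document}
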